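\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\nT}[1]{\|#1\|_{T}}

\title{Partially explicit time discretizations for multiscale flow problems:\\ the optimal time step and angle-independent schemes of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Partially explicit schemes for high-contrast parabolic problems treat one subspace implicitly and a second one explicitly. Chung, Efendiev, Leung and Vabishchevich proved that their scheme is stable if $\tau\lambda\le(1-\gamma^2)/(2-\omega)$. Here $\tau$ is the time step, $\lambda$ is the largest Rayleigh quotient on the explicit space, $\gamma$ is the cosine of the angle between the spaces, and $\omega\in[0,1]$ is a parameter. We determine the optimal bound for all $\gamma$ and $\omega$. It is at least twice as large, but it vanishes as $\gamma\to1$, and an example shows that this can make the time step depend on the contrast. We then remove the angle from the stability condition. After one time index is changed, the scheme is stable for $\tau\lambda\le2$, and we give a necessary and sufficient condition for each pair of spaces. Finally, we construct decoupled schemes of every order whose stability depends only on $\tau\lambda$, and we prove contrast-independent error estimates.

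\section{Introduction}

In porous media and composites, the diffusion coefficient $\kappa$ often varies over many orders of magnitude. On a mesh of size $H$, an explicit method then needs a time step of order $H^2/\kappa_{\max}$, while an implicit method must solve for all unknowns at once.

The spatial side of this difficulty is addressed by multiscale methods, such as multiscale finite elements \cite{HW}, their generalized version GMsFEM \cite{EGH}, and localized orthogonal decomposition \cite{MP}. The constraint energy minimizing GMsFEM (CEM-GMsFEM) \cite{CEM,LCJ} gives a coarse space whose accuracy does not depend on the contrast.

For the temporal side, Chung, Efendiev, Leung and Vabishchevich \cite{CELV} split the approximation space as $V_1\oplus V_2$. They treat $V_1$ implicitly and $V_2$ explicitly, and they decouple the two equations by taking the mass coupling from the previous step. Their main result, \cite[Theorem 3.2]{CELV}, is stability under the condition
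\begin{equation}\label{old}
\tau\lambda\le\frac{1-\gamma^2}{2-\omega},\qquad
\lambda=\sup_{v\in V_2}\frac{\int_\Omega\kappa|\nabla v|^2}{\|v\|^2},\qquad
\gamma=\sup_{v_1\in V_1,\,v_2\in V_2}\frac{(v_1,v_2)}{\|v_1\|\,\|v_2\|},
\end{equation}
where the norms and the inner product are those of $L^2$. The method has been extended to wave, nonlinear and time-fractional equations \cite{wave,nonlin,frac}, to multirate and time-parallel algorithms \cite{LW,WYL}, and to other spaces \cite{ELSW,CJLW}. For the linear parabolic problem with $\omega=1$, the condition of \cite{nonlin} becomes $\tau\lambda\le2(1-\gamma)$, and that of \cite{ELSW} has the form $\tau\lambda\le1-\gamma^2$. We know of no better conditions for this scheme.

In this paper, we prove three results.
\begin{enumerate}
\item We find the largest constant $\Lambda(\gamma,\omega)$ that can replace the bound in \eqref{old} (Theorem \ref{thm:sharp}). In particular, $\Lambda(\gamma,0)=1-\gamma^2$ and $\Lambda(\gamma,1)=2(1-\gamma^2)$. Thus the dependence on the angle is a property of the scheme.
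\item We show that this dependence disappears if the explicit equation uses the increment just computed in $V_1$ (Theorem \ref{thm:seq}). The cost per step is that of the scheme of \cite{CELV} with $\omega=1$. The condition is $\tau\lambda\le2$, which \cite[Theorem 3.1]{CELV} gives only for orthogonal spaces. There is a version for several explicit subspaces (Theorem \ref{thm:J}).
\item For every $k$, we construct a decoupled scheme of order $k$ whose stability condition and stability constant involve neither the angle nor the contrast (Theorems \ref{thm:high} and \ref{thm:err}).
\end{enumerate}

Several of our tools are known. The test function in Theorem \ref{thm:sharp} is a multiplier in the sense of Nevanlinna and Odeh \cite{NO}. Stabilization by a second time difference goes back to Du Fort and Frankel \cite{DF}, and the energy identity \eqref{id1} belongs to Samarskii's theory of three-level schemes \cite{Sam}. The work closest to our second result is \cite[Theorem 1]{EV}, where Efendiev and Vabishchevich use this identity to obtain first-order splitting schemes with no angle condition. In those schemes every subspace is treated implicitly. For higher order, extrapolating a lagged coupling term is known to tighten the restriction on the coupling strength \cite{AMU}. We use recursive filters instead. The idea of gaining stability from a small parameter, at the price of a larger error constant, appears in \cite{RSSZ}.

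Section 2 fixes the notation. Section 3 contains the schemes and their stability analysis. Section 4 applies the results to multiscale spaces, and Section 5 gives an example in which the angle degenerates with the contrast. Section 6 concludes. The error estimates are proved in the Appendix.

\section{Preliminaries}

Let $\Omega$ be a bounded Lipschitz domain, let $0<\kappa_{\min}\le\kappa\le\kappa_{\max}$, and put
\[
(u,v)=\int_\Omega uv,\quad \|v\|=(v,v)^{1/2},\qquad
a(u,v)=\int_\Omega\kappa\nabla u\cdot\nabla v,\quad \|v\|_a=a(v,v)^{1/2}.
\]
The function $u(t)\in V=H_0^1(\Omega)$ solves $(u',v)+a(u,v)=(f,v)$ for all $v\in V$ and $0<t\le T$. Let $V_1,V_2\subset V$ be nonzero finite dimensional spaces with $V_1\cap V_2=\{0\}$, so that $\gamma<1$. The semi-discrete solution $u_H(t)\in V_H=V_1\oplus V_2$ satisfies
\begin{equation}\label{semi}
(u_H',v)+a(u_H,v)=(f,v)\qquad\forall v\in V_H .
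\end{equation}
The components of $v\in V_H$ are written $v_1,v_2$. We put $t_n=n\tau$, $T=N\tau$ and $f^n=f(t_n)$, and $\nT{\cdot}$ is the norm of $L^2(0,T;L^2(\Omega))$.

Let $P_i$ be the $L^2$ projection onto $V_i$. For $v\in V_2$ we have $\|P_1v\|\le\gamma\|v\|$ and $\|v\|_a^2\le\lambda\|v\|^2$. The operator
\[
S=P_2(I-P_1):V_2\to V_2
\]
is self-adjoint, with spectrum in $[1-\gamma^2,1]$. Since $(I-P_1)v_2=(I-P_1)v$,
\begin{equation}\label{S}
(1-\gamma^2)\|v_2\|^2\le\|S^{1/2}v_2\|^2=\|(I-P_1)v\|^2\le\|v\|^2\qquad\forall v\in V_H .
\end{equation}

\section{Partially Explicit Splitting Schemes}

\subsection{The optimal stability condition}

Let $f=0$, $\omega\in[0,1]$ and $\theta=1-\omega$. Given $u^0,u^1\in V_H$, the scheme of \cite{CELV} is, for $n\ge1$,
\begin{align}
(u_1^{n+1}-u_1^n+u_2^n-u_2^{n-1},v)+\tau a(u_1^{n+1}+u_2^n,v)&=0\qquad\forall v\in V_1,\label{c1}\\
(u_2^{n+1}-u_2^n+u_1^n-u_1^{n-1},v)+\tau a(\theta u_1^n+\omega u_1^{n+1}+u_2^n,v)&=0\qquad\forall v\in V_2.\label{c2}
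\end{align}
Define
\[
\Psi(s)=\big(2(1-\gamma^2)-s\big)(1-\theta s)-\theta^2\gamma^2s,\qquad s_1=\min\{2(1-\gamma^2),1/\theta\},
\]
with $1/0=\infty$. On $[0,s_1]$ the function $\Psi$ is strictly decreasing, and $\Psi(0)>0\ge\Psi(s_1)$. Its unique zero in $(0,s_1]$ is
\begin{equation}\label{Lambda}
\Lambda=\Lambda(\gamma,\omega)=\frac{4(1-\gamma^2)}{b+\sqrt{b^2-8\theta(1-\gamma^2)}},\qquad
b=1+2\theta(1-\gamma^2)+\theta^2\gamma^2 .
\end{equation}
The number $s_0=2(1-\gamma^2)/(1+\theta^2)$ lies in $(0,s_1]$, and $\Psi(s_0)=\theta^2\omega^2s_0^2/2\ge0$. Hence
\[
\frac{2(1-\gamma^2)}{2-\omega}\le\frac{2(1-\gamma^2)}{1+(1-\omega)^2}\le\Lambda(\gamma,\omega)\le2(1-\gamma^2).
\]

We also need the weight
\[
\sigma=\Lambda\theta\omega/c_*,\qquad c_*=2-\Lambda(1-\omega^2).
\]
We have $c_*-\Lambda\theta\omega=2-\Lambda\theta(3-2\theta)$. This is positive for $\theta<1/2$ because $\Lambda\le2$, and for $\theta>1/2$ because $\Lambda\theta\le1$. For $\theta=1/2$ it equals $2-\Lambda$. Thus $0\le\sigma<1$, except when $(\gamma,\omega)=(0,1/2)$, in which case $\Lambda=2$ and $\sigma=1$.

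\begin{theorem}\label{thm:sharp}
(i) If $\tau\lambda\le\Lambda(\gamma,\omega)$, then every solution of \eqref{c1}--\eqref{c2} satisfies $\mathcal E^{n+1}\le\mathcal E^n$ for $n\ge1$, where
\[
\mathcal E^n=\tau\|u^n\|_a^2+\sigma\tau\|u_1^{n-1}+u_2^n\|_a^2+\|u_1^n-u_1^{n-1}\|^2+\|P_1(u_2^n-u_2^{n-1})\|^2 .
\]
(ii) Let $\Omega$, $\kappa$, $\gamma\in[0,1)$, $\omega\in[0,1]$ and $s>\Lambda(\gamma,\omega)$ be given. For every sufficiently small $\tau$, there are one-dimensional spaces $V_1,V_2\subset V$, with this $\gamma$ and with $\tau\lambda=s$, for which \eqref{c1}--\eqref{c2} has an exponentially growing solution.
\end{theorem}

\begin{proof}
(i) Write $x=u_1^{n+1}-u_1^n$, $y=u_2^{n+1}-u_2^n$ and $p=P_1y$, and let $x_-,y_-,p_-$ be the same quantities one step earlier. Then $\mathcal E^n=\tau A^n+B^n$ with
\[
A^n=\|u^n\|_a^2+\sigma\|u^n-x_-\|_a^2,\qquad B^n=\|x_-\|^2+\|p_-\|^2 .
\]
We test \eqref{c1} with $2(x+\sigma x_-)$ and \eqref{c2} with $2(1+\sigma)y$, and add. This gives $I_m+\tau I_a=0$, where
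\begin{align*}
I_m&=2(x+p_-,x+\sigma x_-)+2(1+\sigma)\big(\|y\|^2+(x_-,p)\big),\\
I_a&=2a(u^n+x,x+\sigma x_-)+2(1+\sigma)a(u^n+\omega x,y).
\end{align*}
Note that $A^{n+1}=\|u^n+x+y\|_a^2+\sigma\|u^n+y\|_a^2$. Expanding the squares, we find
\begin{align}
I_m&=B^{n+1}-B^n+\|x+\sigma x_-+p_-\|^2+2(1+\sigma)\|y\|^2\notag\\
&\qquad+(1-\sigma^2)\|x_-\|^2+2(1+\sigma)(x_-,p)-\|p\|^2,\label{Im}\\
I_a&=A^{n+1}-A^n+\sigma\|x+x_-\|_a^2\notag\\
&\qquad+(1-\sigma)\|x\|_a^2-2(\theta-\omega\sigma)a(x,y)-(1+\sigma)\|y\|_a^2 .\label{Ia}
\end{align}
Suppose that $\sigma<1$. Minimizing over $x_-$ and over $x$, we see that the second lines of \eqref{Im} and \eqref{Ia} are at least
\[
-\frac{2}{1-\sigma}\|p\|^2\qquad\text{and}\qquad-\frac{1-\sigma^2+(\theta-\omega\sigma)^2}{1-\sigma}\|y\|_a^2,
\]
respectively. Since $\|p\|\le\gamma\|y\|$ and $\tau\|y\|_a^2\le\Lambda\|y\|^2$, we obtain
\[
\mathcal E^{n+1}-\mathcal E^n+\frac{Z}{1-\sigma}\|y\|^2\le0,\qquad
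Z=2(1-\sigma^2-\gamma^2)-\Lambda\big(1-\sigma^2+(\theta-\omega\sigma)^2\big).
\]
By the choice of $\sigma$,
\begin{align*}
c_*Z&=c_*\big(-c_*\sigma^2+2\Lambda\theta\omega\sigma+2(1-\gamma^2)-\Lambda(1+\theta^2)\big)\\
&=\Lambda^2\theta^2\omega^2+c_*\big(2(1-\gamma^2)-\Lambda(1+\theta^2)\big)
=2\big(\theta\Lambda^2-b\Lambda+2(1-\gamma^2)\big)=2\Psi(\Lambda)=0 .
\end{align*}
In the remaining case $\sigma=1$, we have $p=0$ and $\theta=\omega\sigma$. Then \eqref{Im} and \eqref{Ia} give $\mathcal E^{n+1}-\mathcal E^n\le2\tau\|y\|_a^2-4\|y\|^2\le0$.

(ii) Let $V_i=\operatorname{span}\{e_i\}$, and suppose that the Gram matrices of $e_1,e_2$ for $(\cdot,\cdot)$ and for $\tau a(\cdot,\cdot)$ are
\begin{equation}\label{gram}
\begin{pmatrix}1&\gamma\\ \gamma&1\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}\alpha&\beta\\ \beta&s\end{pmatrix}.
\end{equation}
For real $z\neq0$, the scheme has a nonzero solution $u^n=z^nu^0$ exactly when
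\[
\chi(z):=\big((1+\alpha)z-1\big)(z-1+s)-\big((1-z^{-1})\gamma+\beta\big)\big((1-z^{-1})\gamma+(\theta+\omega z)\beta\big)=0 .
\]
As $z\to-\infty$, $\chi(z)\to+\infty$. So there is a root $z<-1$ whenever
\begin{equation}\label{chi}
\chi(-1)=(2+\alpha)(2-s)-(2\gamma+\beta)\big(2\gamma+(2\theta-1)\beta\big)<0 .
\end{equation}
For $\alpha=\beta^2/s$ we have
\[
\tfrac12\chi(-1)=2(1-\gamma^2)-s-2\theta\gamma\beta+(s^{-1}-\theta)\beta^2 .
\]
If $s>2(1-\gamma^2)$, this is negative at $\beta=0$. If $\theta s>1$, it is negative for large $\beta$. Otherwise $\Lambda<s\le s_1$, and the discriminant $-4\Psi(s)/s$ of this polynomial in $\beta$ is positive, so it again takes a negative value. We fix such a $\beta$ and increase $\alpha$ slightly. Then \eqref{chi} still holds, and both matrices in \eqref{gram} are positive definite.

It remains to realize \eqref{gram} in $V$. Let $\nu_1,\nu_2>0$ be the eigenvalues of the second matrix relative to the first. Take an orthonormal basis of Dirichlet eigenfunctions of $-\nabla\cdot\kappa\nabla$, with eigenvalues $\mu_1\le\mu_2\le\cdots\to\infty$. If $\tau\mu_2\le\min\nu_i$, we can choose $g_1$ in the span of the odd-numbered eigenfunctions and $g_2$ in the span of the even-numbered ones, with $\|g_i\|=1$ and $\tau\|g_i\|_a^2=\nu_i$. These functions are orthogonal in both inner products. By simultaneous diagonalization of \eqref{gram}, their span has a basis $e_1,e_2$ with the required Gram matrices.
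\end{proof}

\subsection{A scheme with no angle condition}

When $\omega>0$, equation \eqref{c2} is solved after \eqref{c1}, so the increment $u_1^{n+1}-u_1^n$ is already available. We take $\omega=1$ and use this increment in place of $u_1^n-u_1^{n-1}$:
\begin{equation}\label{seq}
\begin{aligned}
(u_1^{n+1}-u_1^n+u_2^n-u_2^{n-1},v)+\tau a(u_1^{n+1}+u_2^n,v)&=\tau(f^{n+1},v)\qquad\forall v\in V_1,\\
(u_2^{n+1}-u_2^n+u_1^{n+1}-u_1^{n},v)+\tau a(u_1^{n+1}+u_2^n,v)&=\tau(f^{n+1},v)\qquad\forall v\in V_2.
\end{aligned}
\end{equation}
This system becomes symmetric in the staggered variable $w^n=u_1^n+u_2^{n-1}$. From now on we write
\[
d^n=w^n-w^{n-1}=x^n+y^n\quad(x^n\in V_1,\ y^n\in V_2),\qquad g^n=d^n+d^{n+1}.
\]
Then \eqref{seq} is equivalent to
\begin{equation}\label{w}
(d^n,v)+\tau a(w^n,v)+(y^{n+1}-y^n,v_2)=\tau(f^n,v)\qquad\forall v\in V_H,\ n\ge1 .
\end{equation}
The data are $w^0$ and $w_2^1$. At step $n$, the test functions in $V_1$ determine $w_1^n$, and those in $V_2$ then determine $w_2^{n+1}$.

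The natural energy of \eqref{w} is an indefinite quadratic form. The second identity below shows how the implicit equation makes it positive along solutions.

\begin{lemma}\label{lem}
Let $m$ be an inner product on $V_H$, let $r$ be a symmetric bilinear form on $V_2$, and let $\ell^n$ be linear functionals on $V_H$. Suppose that
\begin{equation}\label{abs}
m(d^n,v)+\tau a(w^n,v)+r(y^{n+1}-y^n,v_2)=\ell^n(v)\qquad\forall v\in V_H,\ n\ge1,
\end{equation}
and put $E^n=\tau a(w^n,w^{n-1})+r(y^n,y^n)-\frac12\|d^n\|_m^2$. Then, for $n\ge1$,
\begin{equation}\label{id1}
E^{n+1}-E^n+\tfrac12\|g^n\|_m^2=\ell^n(g^n).
\end{equation}
Moreover, if $d^n=\hat x+\hat y$ with $\hat x\in V_1$ and $\hat y\in V_H$, then
\begin{equation}\label{id2}
E^n+\ell^n(\hat x)=\tau\|w^n-\tfrac12\hat y\|_a^2+\tfrac12\|\hat x\|_m^2+r(y^n,y^n)-\tfrac12\|\hat y\|_m^2-\tfrac\tau4\|\hat y\|_a^2 .
\end{equation}
\end{lemma}

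\begin{proof}
For \eqref{id1}, take $v=g^n=w^{n+1}-w^{n-1}$ in \eqref{abs} and use
$2m(d^n,g^n)=\|g^n\|_m^2+\|d^n\|_m^2-\|d^{n+1}\|_m^2$.
For \eqref{id2}, take $v=\hat x$, which gives $\tau a(w^n,\hat x)=\ell^n(\hat x)-m(d^n,\hat x)$. Therefore
\[
E^n+\ell^n(\hat x)=\tau\|w^n\|_a^2-\tau a(w^n,\hat y)+r(y^n,y^n)+m(d^n,\hat x)-\tfrac12\|d^n\|_m^2 .
\]
The last two terms add up to $\frac12\|\hat x\|_m^2-\frac12\|\hat y\|_m^2$. Completing the square in the first two gives \eqref{id2}.
\end{proof}

\begin{theorem}\label{thm:seq}
Consider \eqref{w} with $f=0$. Define $E^n$ with $m=r=(\cdot,\cdot)$, and let $\bar w^n=w_1^n+\frac12(w_2^n+w_2^{n-1})$.

(i) If $\tau\lambda\le2$, then for all $n\ge1$
\[
\tau\|\bar w^n\|_a^2\le E^n\le E^1,\qquad \tau\Big(1-\frac{\tau\lambda}2\Big)\|w^n\|_a^2\le E^1 .
\]
If also $w_2^1=w_2^0$, then $E^1\le\tau\|w^0\|_a^2$, and so $\|\bar w^n\|_a\le\|w^0\|_a$.

(ii) For given $V_1$, $V_2$ and $\tau$, all solutions tend to zero if and only if
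\begin{equation}\label{iff}
\min_{v_1\in V_1}\big(2\|v_1+v_2\|^2+\tau\|v_1+v_2\|_a^2\big)<4\|v_2\|^2\qquad\forall v_2\in V_2\setminus\{0\}.
\end{equation}

(iii) For every $\gamma\in[0,1)$ and $s>2$, there are a time step and spaces with this $\gamma$ and with $\tau\lambda=s$ for which a solution grows exponentially.
\end{theorem}

\begin{proof}
(i) By \eqref{id1}, $E^n$ is nonincreasing. With $\hat x=x^n$ and $\hat y=y^n$, \eqref{id2} gives
\[
E^n\ge\tau\|\bar w^n\|_a^2+\tfrac12\|y^n\|^2-\tfrac\tau4\|y^n\|_a^2=\tau\|w^n\|_a^2-\tau a(w^n,y^n)+\tfrac12\|y^n\|^2 .
\]
The first bound follows from $\tau\lambda\le2$. The second follows from $\tau a(w^n,y^n)\le\frac12\tau^2\lambda\|w^n\|_a^2+\frac12\|y^n\|^2$. If $y^1=0$, then \eqref{w} with $n=1$ and $v=x^1$ shows that $a(w^0,x^1)\le0$. Hence
$E^1=\tau\|w^0\|_a^2+\tau a(w^0,x^1)-\frac12\|x^1\|^2\le\tau\|w^0\|_a^2$.

(ii) Assume \eqref{iff}. In \eqref{id2}, let $\hat y$ minimize $2\|\cdot\|^2+\tau\|\cdot\|_a^2$ over $y^n+V_1$. Then $E^n\ge0$, and \eqref{id1} implies $g^n\to0$. Adding \eqref{w} at the levels $n$ and $n+1$, we get
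\[
(g^n,v)+\tau a(w^n+w^{n+1},v)+(g_2^{n+1}-g_2^n,v_2)=0 .
\]
Since $V_H$ is finite dimensional, $w^n+w^{n+1}\to0$. Substituting this in \eqref{w} yields
\[
2(w^n,v)+\tau a(w^n,v)-4(w_2^n,v_2)\to0\qquad\forall v\in V_H .
\]
This bilinear form is positive definite on $V_1$, and its Schur complement on $V_2$ is negative definite by \eqref{iff}. It is therefore nondegenerate, and $w^n\to0$.

Conversely, assume that all solutions tend to zero. Given $v_2\ne0$, let $\hat v=v_1+v_2$ be the minimizer in \eqref{iff}. Then $2(\hat v,v)+\tau a(\hat v,v)=0$ for $v\in V_1$, so the data $w^0=-\hat v/2$, $w_2^1=v_2/2$ give $w^1=\hat v/2$. Summing \eqref{id1}, we find
\[
\|v_2\|^2-\tfrac12\|\hat v\|^2-\tfrac\tau4\|\hat v\|_a^2=E^1=\tfrac12\sum_{n\ge1}\|g^n\|^2 .
\]
The sum is positive, since otherwise $w^{2n}=w^0\ne0$ for all $n$.

(iii) Take spaces with the Gram matrices \eqref{gram} and $\beta=0$. The characteristic function of \eqref{seq} is
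$((1+\alpha)z-1)(z-1+s)-\gamma^2(z-1)^2/z$.
It tends to $+\infty$ as $z\to-\infty$. At $z=-1$ it equals $(2+\alpha)(2-s)+4\gamma^2$, which is negative for large $\alpha$.
\end{proof}

Next, let $V_2=\sum_{j=1}^JV_{2,j}$, where the sum need not be direct. We store components $w_{2,j}^n\in V_{2,j}$ with sum $w_2^n$ and increments $y_j^n=w_{2,j}^n-w_{2,j}^{n-1}$. For $f=0$, the scheme is
\begin{equation}\label{J}
\begin{aligned}
(d^n,v)+\tau a(w^n,v)&=0\qquad\forall v\in V_1,\\
(d^n,v)+\tau a(w^n,v)+J(y_j^{n+1}-y_j^n,v)&=0\qquad\forall v\in V_{2,j},\ 1\le j\le J .
\end{aligned}
\end{equation}
The $J$ explicit updates are independent of each other.

\begin{theorem}\label{thm:J}
Suppose that $\tau\|v\|_a^2\le2\|v\|^2$ for all $v\in V_{2,j}$ and all $j$. If $w_{2,j}^1=w_{2,j}^0$ for all $j$, then the solution of \eqref{J} satisfies $\|\bar w^n\|_a\le\|w^0\|_a$ for $n\ge1$.
\end{theorem}

\begin{proof}
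Test the first equation with $x^n+x^{n+1}$ and the others with $y_j^n+y_j^{n+1}$. This gives \eqref{id1}, with $r(y^n,y^n)$ replaced by $J\sum_j\|y_j^n\|^2$. Identity \eqref{id2} uses only the equation on $V_1$, so it holds with the same replacement. Since
\[
\tfrac12\|y^n\|^2+\tfrac\tau4\|y^n\|_a^2\le J\sum_j\Big(\tfrac12\|y_j^n\|^2+\tfrac\tau4\|y_j^n\|_a^2\Big)\le J\sum_j\|y_j^n\|^2,
\]
we obtain $\tau\|\bar w^n\|_a^2\le E^n\le E^1\le\tau\|w^0\|_a^2$ as before.
\end{proof}

The corresponding condition for \eqref{c1}--\eqref{c2} in \cite[Theorem 3.3]{CELV} contains the factor $J^{-2}(1-\gamma^2)$, and a further factor that depends on the angles between the spaces $V_{2,j}$.

\subsection{Schemes of every order}

Let $\zeta$ be the backward shift, $\zeta w^n=w^{n-1}$, and let $D=1-\zeta$. A rational function of $\zeta$ with no pole in the closed unit disc acts through its Taylor series on sequences that grow at most polynomially as $n\to-\infty$. The backward differentiation formula of order $k$ is
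\[
\delta_k=\sum_{j=1}^k\frac{D^j}{j}=D+qD^2,\qquad q=\sum_{j=2}^k\frac{D^{j-2}}{j}.
\]
For $0<s\le1$, we introduce the filter
\[
\phi_s(\zeta)=\frac{1-\zeta}{1-(1-s)\zeta}.
\]
For $0<\eta\le1$, the filter $\phi_{\eta S}$ on $V_2$ is defined by diagonalizing $S$. With a weight $\rho>0$, the scheme is
\begin{equation}\label{high}
\big((\delta_k-\phi_\eta^{k-1}qD^2)w^n,v\big)+\tau a(w^n,v)+\rho\big(\phi_{\eta S}^{k-1}D^2w_2^{n+1},v_2\big)=\tau(f^n,v)\qquad\forall v\in V_H,\ n\ge1 .
\end{equation}
The data are $w^n$ for $n\le0$, and $w_2^1$. For $k=\rho=1$ this is \eqref{w}. Both filtered terms contain the factor $D^{k+1}$, so the scheme is exact for polynomials of degree $k$ in time.

The scheme is decoupled in the same way as \eqref{w}. Since $\phi_s(0)=1$, finding $w_1^n$ takes one solve with the backward Euler matrix of $V_1$, and finding $w_2^{n+1}$ takes one solve with the mass matrix of $V_2$. Each filter is a one-step recursion, so only $O(k)$ vectors are stored. The filters require $k-1$ applications of $S$ per step, each consisting of one mass solve in $V_1$ and one in $V_2$. The value of $\gamma$ is not needed.

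\begin{theorem}\label{thm:high}
Let $k\ge1$, $\Theta>0$ and $\rho>(2+\Theta)/4$. There are $\eta\in(0,1]$ and $C$, depending only on $k$, $\Theta$ and $\rho$, with the following property. Suppose that $\tau\lambda\le\Theta$ and that $w^n$ satisfies \eqref{high} with the right-hand side $(F^n,v)+(h^n,v_2)$. Then
\[
\tau\max_{1\le n\le N}\|w^n\|_a^2\le C\mathcal D,\qquad
\mathcal D=\tau\|w^0\|_a^2+\|y^1\|^2+\sum_{n\le0}\|d^n\|^2+\sum_{n=1}^N\|F^n\|^2+\Big(\sum_{n=1}^{N-1}\|h^n\|\Big)^2 .
\]
\end{theorem}

The scheme itself has $F^n=\tau f^n$ and $h^n=0$. The choice $\rho=1$ allows any $\Theta<2$, and any $\rho>1$ allows $\Theta=2$. Larger weights allow larger steps, but they increase the truncation error.

\begin{proof}
We may assume $\mathcal D<\infty$. All constants in this proof depend only on $k$, $\Theta$ and $\rho$, and not on $\eta$.

We first reduce the scheme to \eqref{abs}. Let $G_s=\sum_{j=1}^{k-1}\phi_s^j$. From $D(1-\phi_s)=s\zeta\phi_s$ we get $D(1-\phi_s^{k-1})=s\zeta G_s$. Therefore
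\[
(\delta_k-\phi_\eta^{k-1}qD^2)w^n=d^n+\eta\zeta qG_\eta d^n,\qquad
\phi_{\eta S}^{k-1}D^2w_2^{n+1}=y^{n+1}-y^n-\eta SG_{\eta S}\,y^n .
\]
Define $Q:V_H\to V_2$ by $Qv=S^{1/2}v_2$. By \eqref{S}, $\|Q\|\le1$ for every angle; this is the reason for placing $S$ in the filter. The scheme now reads
\begin{equation}\label{K}
(d^n+\eta K(\zeta)d^n,v)+\tau a(w^n,v)+\rho(y^{n+1}-y^n,v_2)=(F^n,v)+(h^n,v_2),
\end{equation}
where $K(\zeta)=\zeta qG_\eta I-\rho\,Q^*G_{\eta S}Q$.

For complex $|\zeta|\le1$ we have $|1-(1-s)\zeta|\ge s$. Hence, for all $0<s\le1$,
\[
|\phi_s(\zeta)|=\Big|1-\frac{s\zeta}{1-(1-s)\zeta}\Big|\le2,\qquad
\Big|\frac{\phi_s(\zeta)-\phi_s(-1)}{1+\zeta}\Big|=\frac{s}{(2-s)\,|1-(1-s)\zeta|}\le1 .
\]
Bounds of this kind pass to sums and products. Thus
\[
K(\zeta)=K_0+(1+\zeta)L(\zeta),\qquad\|K_0\|+\sup_{|\zeta|\le1}\|L(\zeta)\|\le c_0,
\]
where $K_0=K(-1)$ is self-adjoint and $L$ has no pole in the closed disc. We require $\eta c_0\le\min\{\frac12,\rho-\frac{2+\Theta}4\}$. Since $(1+\zeta)d^n=g^{n-1}$, equation \eqref{K} has the form \eqref{abs} with
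\[
m(u,v)=(u+\eta K_0u,v),\qquad r=\rho(\cdot,\cdot),\qquad
\ell^n(v)=(\tilde F^n,v)+(h^n,v_2),\qquad\tilde F^n=F^n-\eta Lg^{n-1}.
\]
The value $Lg^{n-1}$ depends only on $g^j$ with $j\le n-1$. Parseval's identity, applied to the sequence $g^j$ cut off after $j=M-1$, gives
\begin{equation}\label{pars}
\sum_{n=1}^M\|Lg^{n-1}\|^2\le c_0^2\sum_{n\le M-1}\|g^n\|^2 .
\end{equation}

Next we bound the first step. Take $n=1$ and $v=x^1$ in \eqref{K}. Since $Qx^1=0$, the term with $K$ equals $\eta(qG_\eta d^0,x^1)$, and $\|qG_\eta d^0\|^2\le C\sum_{n\le0}\|d^n\|^2$ by Parseval's identity. Using $w^1=w^0+x^1+y^1$ and $\tau\|y^1\|_a^2\le\Theta\|y^1\|^2$, we obtain $\|x^1\|^2+\tau\|x^1\|_a^2\le C\mathcal D$. Consequently,
\begin{equation}\label{start}
|E^1|+\sum_{n\le0}\|g^n\|^2\le C\mathcal D .
\end{equation}

Finally, put $X^n=\tau\|w^n\|_a^2+\|x^n\|^2+\|y^n\|^2$. By \eqref{id2} and $\tau\|y^n\|_a^2\le\Theta\|y^n\|^2$,
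\[
E^n+(\tilde F^n,x^n)\ge\tau\|w^n-\tfrac12y^n\|_a^2+\tfrac14\|x^n\|^2+\tfrac12\Big(\rho-\frac{2+\Theta}4\Big)\|y^n\|^2\ge c_1X^n
\]
with $c_1>0$. Summing \eqref{id1}, we get, for $1\le M\le N$,
\[
c_1X^M+\frac14\sum_{n=1}^{M-1}\|g^n\|^2\le E^1+(\tilde F^M,x^M)+\sum_{n=1}^{M-1}\Big((\tilde F^n,g^n)+(h^n,y^n+y^{n+1})\Big).
\]
Young's inequality, \eqref{pars} and \eqref{start} now give
\[
\frac{c_1}2X^M+\frac18\sum_{n=1}^{M-1}\|g^n\|^2\le C\mathcal D+C\eta^2\sum_{n=1}^{M-1}\|g^n\|^2+2\mathcal D^{1/2}\max_{1\le n\le N}(X^n)^{1/2}.
\]
We choose $\eta$ so that also $C\eta^2\le1/8$. Taking the maximum over $M$ yields $\max_nX^n\le C\mathcal D$.
\end{proof}

The next theorem shows that \eqref{high} converges with order $k$. Its proof is in the Appendix.

\begin{theorem}\label{thm:err}
Let $k,\Theta,\rho,\eta$ be as in Theorem \ref{thm:high}, and let $\tau\lambda\le\Theta$. Let $f$ be continuous in time and $u_H\in H^{k+1}(0,T;V_H)$. Let $U$ be the Taylor polynomial of $u_H$ of degree $k$ at $t=0$, and take $w^n=U(t_n)$ for $n\le0$ and $w_2^1=U_2(t_1)$. Then
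\begin{equation}\label{err}
\max_{1\le n\le N}\|w^n-u_H(t_n)\|_a\le C\tau^k\nT{u_H^{(k+1)}}+C\tau^{1/2}\min\Big\{\frac{\tau}{1-\gamma^2},T\Big\}^{k-1/2}\nT{u_{H,2}^{(k+1)}},
\end{equation}
where $C$ depends only on $k$, $\Theta$ and $\rho$. In particular, by \eqref{S}, the error is at most $C(1-\gamma^2)^{-k}\tau^k\nT{u_H^{(k+1)}}$.
\end{theorem}

\section{Multiscale spaces}

\subsection{The CEM-GMsFEM space}

We normalize $\kappa\ge1$ and take a coarse mesh of size $H\le1$. Following \cite{CEM}, on each coarse element $K$ we solve
\begin{equation}\label{eig}
\int_K\kappa\nabla\psi\cdot\nabla v=\mu H^{-2}\int_K\kappa\psi v\qquad\forall v\in H^1(K).
\end{equation}
We keep finitely many eigenfunctions, including all those with $\mu<1$. Let $\tilde V$ consist of the $v\in V$ such that $\int_K\kappa\psi v=0$ for every $K$ and every eigenfunction $\psi$ kept on $K$. Expanding in eigenfunctions on each element gives
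\begin{equation}\label{poin}
\|v\|\le H\|v\|_a\qquad\forall v\in\tilde V .
\end{equation}
Let $V_1$ be the $a$-orthogonal complement of $\tilde V$ in $V$. This is the CEM space before localization. As in \cite{CELV}, we take $V_2\subset\tilde V$. For such spaces the angle also drops out of the error bound.

\begin{theorem}\label{thm:cem}
Let $V_1$ be the CEM space, and let $V_2\subset\tilde V$ satisfy $\tau\lambda\le\Theta$. Suppose that $u(0)=u_H(0)=0$, that $f\in H^{k+1}(0,T;L^2)$, and that $f^{(j)}(0)=0$ for $0\le j\le k$. Then the solution of \eqref{high}, with zero data and the parameters of Theorem \ref{thm:high}, satisfies
\begin{align*}
\max_{1\le n\le N}\|w^n-u_H(t_n)\|_a&\le C(\tau^k+\tau^{1/2}H^2)\|f\|_{H^{k+1}(0,T;L^2)},\\
\max_{1\le n\le N}\|w^n-u(t_n)\|_a&\le C(\tau^k+H)\|f\|_{H^{k+1}(0,T;L^2)} .
\end{align*}
The constant $C$ depends only on $k$, $\Theta$, $\rho$ and $T$.
\end{theorem}

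The proof is in the Appendix.

\subsection{Choices of $V_2$}

Two explicit spaces are proposed in \cite[Section 4.2]{CELV}.

The first is spanned by eigenfunctions of the quotient $H^2\|v\|_a^2/\|v\|^2$ on $H_0^1(\omega_i)\cap\tilde V$, where $\omega_i$ is the union of the elements around the $i$th coarse node. Suppose that we keep the eigenvalues up to a chosen number $\Gamma$. On a planar square grid, the sets $\omega_i$ fall into four families of disjoint sets. This gives four spaces $V_{2,j}$, each with a basis that is orthogonal in both inner products. By Theorem \ref{thm:J}, the scheme \eqref{J} is stable if
\[
\tau\le2H^2/\Gamma .
\]
This holds for every coefficient $\kappa$, with no assumption on any angle, and the explicit updates involve only diagonal matrices.

The second space is built by constrained energy minimization. For it, the bound $\lambda\le C_1^2H^{-2}$ is derived in \cite{CELV} from an assumption on the local auxiliary spaces. Whenever this bound holds, Theorem \ref{thm:seq} applies for $\tau\le2C_1^{-2}H^2$, and Theorems \ref{thm:high} and \ref{thm:cem} apply for $\tau\le\Theta C_1^{-2}H^2$.

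\section{An Example}

We show that a contrast-independent bound on $\lambda$ does not give a contrast-independent time step for \eqref{c1}--\eqref{c2}, even when $V_1$ is the CEM space and $V_2\subset\tilde V$. The space $V_2$ below is chosen for this purpose, and is not one of the two spaces just described.

Let $\Omega=(0,1)$ be a single coarse element. For small $\epsilon$, let $\kappa=\kappa_{\max}=\epsilon^{-3}/8$ on $(0,\epsilon)$ and $\kappa=1$ elsewhere. On functions with $v(\epsilon)=0$, the Rayleigh quotient of \eqref{eig} is at least $\pi^2/4$. So the second eigenvalue exceeds $1$, and we keep only the constant eigenfunction. Then $\tilde V=\{v\in V:\int\kappa v=0\}$. Define $\psi_1,\psi_2\in V$ by
\[
a(\psi_1,v)=\int_\epsilon^1v,\qquad a(\psi_2,v)=\int_0^\epsilon\kappa v\qquad\forall v\in V .
\]
The CEM space is $V_1=\operatorname{span}\{\psi_1+\psi_2\}$. We take
\[
V_2=\operatorname{span}\{\psi_1-c\psi_2\},\qquad c=\frac{a(\psi_1,\psi_1+\psi_2)}{a(\psi_2,\psi_1+\psi_2)} .
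\]
This space is $a$-orthogonal to $V_1$, so $V_2\subset\tilde V$.

With $I_\epsilon=\int_0^1\kappa^{-1}$, integration gives
\[
\kappa\psi_1'=\frac{(1-\epsilon)^2}{2I_\epsilon}-(x-\epsilon)_+,\qquad
\kappa\psi_2'=\kappa\,(\epsilon-x)_+-\frac{\epsilon^2}{2I_\epsilon}.
\]
As $\epsilon\to0$, we have $I_\epsilon\to1$ and $\psi_1\to x(1-x)/2$ uniformly, while $0\le\psi_2\le\epsilon^2/2$. It follows that
\[
\|\psi_1\|^2\to\tfrac1{120},\qquad\|\psi_1\|_a^2\to\tfrac1{12},\qquad\|\psi_2\|_a^2\to\tfrac1{24},\qquad a(\psi_1,\psi_2)\to0,\qquad c\to2 .
\]
If $\lambda_1$ is the Rayleigh quotient on $V_1$, then
\[
\lambda_1\to15,\qquad\lambda\to30,\qquad1-\gamma^2\le\frac{\|(1+c)\psi_2\|^2}{\|\psi_1+\psi_2\|^2}=O(\epsilon^4).
\]
We apply \eqref{chi} with $\alpha=\tau\lambda_1$, $\beta=0$ and $s=\tau\lambda$:
\[
\chi(-1)\le4(1-\gamma^2)-2\tau(\lambda-\lambda_1).
\]
Thus, for every $\omega$, the scheme \eqref{c1}--\eqref{c2} has an exponentially growing solution as soon as $\tau>C\kappa_{\max}^{-4/3}$. On the same spaces, the scheme \eqref{seq} is stable for $\tau\le2/\lambda$, and $2/\lambda\to1/15$.

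\section{Conclusions}

The optimal stability condition for the scheme of \cite{CELV}, in terms of $\gamma$, $\omega$ and $\lambda$, is $\tau\lambda\le\Lambda(\gamma,\omega)$. Its dependence on the angle can bring the contrast back into the time step. Using the current implicit increment in the explicit equation removes this dependence at no extra cost, and filtering extends the result to every order. For these schemes, stability requires only an inverse inequality on the explicit space.

For general spaces, the constant in our error bound of order $k$ still depends on $\gamma$. For CEM spaces, Theorem \ref{thm:cem} removes this dependence at the price of a term $\tau^{1/2}H^2$. We have not optimized the filter parameter $\eta$, which enters the error constant as $\eta^{1-k}$, and we have not tested the schemes numerically.

\appendix
\section{Proofs of the error estimates}

\subsection{Proof of Theorem \ref{thm:err}}

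Extend $u_H$ to a $C^k$ function on $\mathbb R$ with $u_H^{(k+1)}=0$ outside $[0,T]$, and put $e^n=w^n-u_H(t_n)$. Then $e^n=0$ for $n\le0$, and Taylor's formula gives $\|e_2^1\|\le\tau^{k+1/2}\nT{u_{H,2}^{(k+1)}}$. The error satisfies \eqref{high} with the right-hand side $(F^n,v)+(h^n,v_2)$, where
\begin{align*}
F^n&=\tau u_H'(t_n)-\delta_ku_H(t_n)+\big(1-(1-\eta)\zeta\big)^{1-k}qD^{k+1}u_H(t_n),\\
h^n&=-\rho\big(I-(I-\eta S)\zeta\big)^{1-k}D^{k+1}u_{H,2}(t_{n+1}).
\end{align*}
The operators $\tau\partial_t-\delta_k$ and $D^{k+1}$ annihilate polynomials of degree $k$. So, for $v=u_H$ and for $v=u_{H,2}$,
\begin{equation}\label{peano}
\|\tau v'(t_n)-\delta_kv(t_n)\|+\|D^{k+1}v(t_n)\|\le C\tau^k\int_{t_{n-k-1}}^{t_n}\|v^{(k+1)}\|\,dt .
\end{equation}
As a sequence in $n$, the right side has $\ell^2$ norm at most $C\tau^{k+1/2}\nT{v^{(k+1)}}$ and $\ell^1$ norm at most $C\tau^kT^{1/2}\nT{v^{(k+1)}}$. The operator $(1-(1-\eta)\zeta)^{-1}$ has norm at most $1/\eta$ on $\ell^2$. Hence $\|F\|_{\ell^2}\le C\tau^{k+1/2}\nT{u_H^{(k+1)}}$.

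We treat $h^n$ in two ways, using
\[
\big(I-(I-\eta S)\zeta\big)^{-1}=\sum_{j\ge0}(I-\eta S)^j\zeta^j,\qquad\|I-\eta S\|\le1-\eta(1-\gamma^2).
\]
First, this operator has norm at most $\eta^{-1}(1-\gamma^2)^{-1}$ on $\ell^2$. By \eqref{S}, the functional $v\mapsto(h^n,v_2)$ equals $(\hat F^n,v)$ for some $\hat F^n\in V_H$ with $\|\hat F^n\|\le(1-\gamma^2)^{-1/2}\|h^n\|$. We may therefore move it into $F^n$, and
\[
\|\hat F\|_{\ell^2}\le C\tau^{k+1/2}(1-\gamma^2)^{1/2-k}\nT{u_{H,2}^{(k+1)}} .
\]
Second, $D^{k+1}u_{H,2}(t_n)=0$ for $n\le0$. On such sequences, the same operator has norm at most $N=T/\tau$ in $\ell^1(\{1,\dots,N\})$. Thus
\[
\sum_{n=1}^{N-1}\|h^n\|\le C(T/\tau)^{k-1}\tau^kT^{1/2}\nT{u_{H,2}^{(k+1)}}=C\tau T^{k-1/2}\nT{u_{H,2}^{(k+1)}} .
\]
We apply Theorem \ref{thm:high} with the smaller of these two bounds. Both dominate the bound on $\|e_2^1\|$. Dividing by $\tau^{1/2}$ gives \eqref{err}. \qed

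\subsection{Proof of Theorem \ref{thm:cem}}

By \eqref{semi}, $u_H^{(j)}(0)=0$ for $j\le k+1$, so $U=0$. Differentiating \eqref{semi} $j$ times and testing with $u_H^{(j+1)}$ gives
\[
\nT{u_H^{(j+1)}}\le\nT{f^{(j)}},\qquad0\le j\le k+1 .
\]
Since $V_1$ and $V_2$ are $a$-orthogonal, $v=u_{H,2}^{(k+1)}$ satisfies $\|v\|_a^2=(f^{(k+1)}-u_H^{(k+2)},v)$. With \eqref{poin}, this gives $\nT{u_{H,2}^{(k+1)}}\le2H^2\nT{f^{(k+1)}}$. The first estimate now follows from \eqref{err}, with the minimum bounded by $T$.

The spatial error is estimated in the standard way (cf.\ \cite{LCJ}). Let $R$ be the $a$-orthogonal projection onto $V_H$, and let $\xi=u-Ru$. Then $\xi$ is $a$-orthogonal to $V_1$, so $\xi\in\tilde V$, and $\|\xi\|_a^2=(f-u',\xi)$. The same argument applies to $\xi'$. As above, $u'(0)=0$ and $\nT{u''}\le\nT{f'}$. By \eqref{poin},
\[
\|\xi(t)\|_a\le H\|f(t)-u'(t)\|\le2HT^{1/2}\nT{f'},\qquad\nT{\xi'}\le H^2\nT{f'-u''}\le2H^2\nT{f'} .
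\]
The function $\vartheta=u_H-Ru$ satisfies $\vartheta(0)=0$ and $(\vartheta',v)+a(\vartheta,v)=(\xi',v)$ for $v\in V_H$. Testing with $\vartheta'$ gives $\|\vartheta(t)\|_a\le\nT{\xi'}$. Hence $\|u(t)-u_H(t)\|_a\le CH\nT{f'}$. The second estimate follows, because $\tau^{1/2}H^2\le T^{1/2}H$. \qed

\begin{thebibliography}{99}

\bibitem{AMU} R. Altmann, R. Maier, and B. Unger. Semi-explicit integration of second order for weakly coupled poroelasticity. arXiv:2203.16664.

\bibitem{CEM} E. T. Chung, Y. Efendiev, and W. T. Leung. Constraint energy minimizing generalized multiscale finite element method. \emph{Comput. Methods Appl. Mech. Engrg.}, 339:298--319, 2018.

\bibitem{nonlin} E. T. Chung, Y. Efendiev, W. T. Leung, and W. Li. Contrast-independent, partially-explicit time discretizations for nonlinear multiscale problems. \emph{Mathematics}, 9:3000, 2021. arXiv:2108.12580.

\bibitem{CELV} E. T. Chung, Y. Efendiev, W. T. Leung, and P. N. Vabishchevich. Contrast-independent partially explicit time discretizations for multiscale flow problems. \emph{J. Comput. Phys.}, 445:110578, 2021. Numbering follows arXiv:2101.04863.

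\bibitem{wave} E. T. Chung, Y. Efendiev, W. T. Leung, and P. N. Vabishchevich. Contrast-independent partially explicit time discretizations for multiscale wave problems. arXiv:2102.13198.

\bibitem{CJLW} E. T. Chung, L. Jiang, M. Li, and Y. Wang. Decoupling scales via localized subspace iteration and temporal splitting for multiscale parabolic equations. arXiv:2605.08634.

\bibitem{DF} E. C. Du Fort and S. P. Frankel. Stability conditions in the numerical treatment of parabolic differential equations. \emph{Math. Tables Aids Comput.}, 7:135--152, 1953.

\bibitem{EGH} Y. Efendiev, J. Galvis, and T. Y. Hou. Generalized multiscale finite element methods (GMsFEM). \emph{J. Comput. Phys.}, 251:116--135, 2013.

\bibitem{ELSW} Y. Efendiev, W. T. Leung, B. Shan, and M. Wang. Multicontinuum splitting scheme for multiscale flow problems. arXiv:2410.05253.

\bibitem{EV} Y. Efendiev and P. N. Vabishchevich. Splitting methods for solution decomposition in nonstationary problems. arXiv:2008.08111.

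\bibitem{HW} T. Y. Hou and X.-H. Wu. A multiscale finite element method for elliptic problems in composite materials and porous media. \emph{J. Comput. Phys.}, 134:169--189, 1997.

\bibitem{frac} J. Hu, A. Alikhanov, Y. Efendiev, and W. T. Leung. Partially explicit time discretization for time fractional diffusion equation. arXiv:2108.12989.

\bibitem{LW} W. T. Leung and Y. Wang. Multirate partially explicit scheme for multiscale flow problems. arXiv:2108.06485.

\bibitem{LCJ} M. Li, E. Chung, and L. Jiang. A constraint energy minimizing generalized multiscale finite element method for parabolic equations. arXiv:1806.04816.

\bibitem{MP} A. M{\aa}lqvist and D. Peterseim. Localization of elliptic multiscale problems. \emph{Math. Comp.}, 83:2583--2603, 2014.

\bibitem{NO} O. Nevanlinna and F. Odeh. Multiplier techniques for linear multistep methods. \emph{Numer. Funct. Anal. Optim.}, 3:377--423, 1981.

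\bibitem{RSSZ} R. R. Rosales, B. Seibold, D. Shirokoff, and D. Zhou. Unconditional stability for multistep ImEx schemes: theory. \emph{SIAM J. Numer. Anal.}, 55:2336--2360, 2017.

\bibitem{Sam} A. A. Samarskii. \emph{The Theory of Difference Schemes}. Marcel Dekker, New York, 2001.

\bibitem{WYL} Y. Wang, Z. Yang, and W. T. Leung. Parallel in time partially explicit splitting scheme for high contrast linear multiscale diffusion problems. arXiv:2411.09244.

\end{thebibliography}

\end{document}
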